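\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{\scshape Sharper bounds for monochromatic components in complete graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lichev and Luo proved that every $r$-coloring of the complete $k$-uniform hypergraph has a monochromatic $t$-tight component whose edges cover at least an $r^{-s/(k-t)}$ fraction of the vertex $s$-sets. For all admissible $k$, $t$, $s$ and large $r$, we improve this by a factor of $1+(\gamma-o(1))r^{-1/(k-t)}$, where $\gamma>0$ is an explicit constant that is best possible when $t=1$. For graphs we obtain an exact result: for every $r\ge5$, every $r$-coloring of $K_n$ has a monochromatic component with at least $\frac1{r(r-1)}\binom n2$ edges, and all nearly extremal colorings come from affine planes. This settles all remaining cases of a conjecture of Conlon, Luo, and Tyomkyn.
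\end{abstract}

\section{Introduction}
A classical theorem of Gy\'arf\'as~\cite{Gya77} states that however the edges of $K_n$ are colored with $r$ colors, some monochromatic component has at least $\frac n{r-1}$ vertices. Blow-ups of an affine plane of order $r-1$ attain this bound, and F\"uredi~\cite{Fur81,Fur89} showed that it can be improved when no such plane exists. F\"uredi and Gy\'arf\'as~\cite{FG91} extended the theorem to hypergraphs, where affine spaces take the place of planes.

Counting edges instead of vertices has proved harder. Conlon and Tyomkyn~\cite{CT21} raised this question and solved it for two colors. They also noted that an affine plane of order $r-1$ gives colorings in which no component has more than $(\frac1{r(r-1)}+o(1))\binom n2$ edges. Conlon, Luo, and Tyomkyn~\cite[Conjecture~1]{CLT22} conjectured that for $r\ge3$ some component always has at least $\frac1{r(r-1)}\binom n2$ edges, and that the constant can be increased if there is no such plane. This was proved for $r=3$ by Luo~\cite{Luo21} and for $r=4$ in~\cite{CLT22}. For $r\ge5$, the best constant that we know of is Luo's $\frac1{r^2-r+5/4}$; see also Fox and Luo~\cite{FL25}.

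Lichev and Luo~\cite{LL23} placed the vertex and edge problems in a common framework for $k$-uniform hypergraphs, and they determined the answer up to a factor of $1+o(1)$ as $r\to\infty$. Related work has treated other host graphs and hypergraphs~\cite{BD23,FL25}, as well as tight components in hypergraphs of density above $1/2$~\cite{LSV24,LWZZ26}. To our knowledge, their general lower bound has not been improved. Here we add a second-order term to it for every choice of the parameters, and we prove the conjecture of Conlon, Luo, and Tyomkyn.

\subsection{Notation and terminology}
We follow the notation of~\cite{LL23}. The complete $k$-uniform hypergraph $K_n^k$ has vertex set $V_n$. Call two edges of a hypergraph adjacent if they share at least $t$ vertices. The connected classes of this relation are the \emph{$t$-tight components}. For a component $C$, we write $|C|$ for its number of edges and $E^{(s)}(C)$ for the family of $s$-sets that lie in an edge of $C$.

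Throughout, $k,t,s$ are positive integers with $\max(t+1,s)\le k$. Let $M(n,r,k,t,s)$ be the largest $M$ such that every $r$-coloring of the edges of $K_n^k$ has a monochromatic $t$-tight component $C$ with $|E^{(s)}(C)|\ge M$. Theorems 1.1--1.3 of~\cite{LL23} state that
\begin{equation}\label{eq:LL}
M(n,r,k,t,s)\ge r^{-s/(k-t)}\binom ns,
\end{equation}
that $\Lambda(r,k,t,s)=\lim_{n\to\infty}M(n,r,k,t,s)/\binom ns$ exists, and that $\Lambda(r,k,t,s)=(1+o(1))r^{-s/(k-t)}$ as $r\to\infty$.

We write $[k]=\{1,\dots,k\}$ and $(a)_m=a(a-1)\cdots(a-m+1)$. Logarithms are natural and all random variables take finitely many values. Entropy, mutual information, relative entropy and total variation distance are denoted by $H$, $I$, $\KL$ and $\TV$; see~\cite{CoTh}.

\subsection{Main results}
Define
\[
\gamma=\gamma(k,t,s)=
\begin{cases}
s/(k-1)&\text{if $t=1$ and $s<k$},\\
1/(k-1)&\text{if $t=1$ and $s=k$},\\
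\sum_{j=t-1}^{k-1}\min(s,j)-s(k-t-1)/2&\text{if $t\ge2$}.
\end{cases}
\]
We will see that $\gamma$ is always positive. Our first result strengthens~\eqref{eq:LL}.

\begin{theorem}\label{thm:LB}
Fix $k,t,s$ and $\eps>0$. For all sufficiently large $r$ and all $n\ge r^2$,
\[
M(n,r,k,t,s)\ge\left(1+\frac{\gamma-\eps}{r^{1/(k-t)}}\right)r^{-s/(k-t)}\binom ns.
\]
\end{theorem}

This was known for $k=2$~\cite{Gya77,Luo21}, and for $t=s=1$ when $r=1+q+\dots+q^{k-1}$ with $q$ an integer~\cite{FG91}. For $t=1$, the constant $\gamma$ cannot be increased for any $k$ and $s$.

\begin{theorem}\label{thm:UB}
Fix $k$ and $s$, and let $r=1+q+\dots+q^{k-1}$, where $q$ tends to infinity through prime powers. Then
\[
\Lambda(r,k,1,s)=\left(1+\frac{\gamma(k,1,s)+o(1)}{r^{1/(k-1)}}\right)r^{-s/(k-1)}.
\]
\end{theorem}

For graphs, we remove the error term. Say that a coloring of $K_n$ is a \emph{blow-up} of an affine plane if the colors can be matched with the parallel classes, and $V_n$ mapped onto the points, so that the vertex sets of the components of each color are the preimages of the lines in the corresponding class.

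\begin{theorem}\label{thm:k=2}
Let $r\ge5$ and $n\ge2$. If every monochromatic component of an $r$-coloring of $K_n$ has at most
\[
\left(1+\frac1{20(r-1)^4}\right)\frac1{r(r-1)}\binom n2
\]
edges, then the coloring is a blow-up of an affine plane of order $r-1$.
\end{theorem}

Together with the known cases $r=3,4$, this gives both parts of the conjecture from~\cite{CLT22}.

\begin{corollary}\label{cor:CLT}
For all $r\ge3$ and $n\ge2$,
\[
M(n,r,2,1,2)\ge\frac1{r(r-1)}\binom n2.
\]
If there is an affine plane of order $r-1$, then $\Lambda(r,2,1,2)=\frac1{r(r-1)}$. If there is none, then the constant $\frac1{r(r-1)}$ in the inequality can be increased by $\frac1{20r(r-1)^5}$.
\end{corollary}

\paragraph{Outline of the proofs.}
Lichev and Luo deduce~\eqref{eq:LL} from the Kruskal--Katona theorem. We recast their argument in terms of the successive conditional entropies of a random edge, a viewpoint used for Kruskal--Katona-type problems by Chao and Yu~\cite{CY24}. The excess over~\eqref{eq:LL} is then bounded below by a positive combination of conditional mutual informations. The main new step shows that some of these are at least $(1-o(1))r^{-1/(k-t)}$. In graph language, the reason is as follows. Two independent vertices of a component are fairly often joined to an outside vertex by the same component, whereas the two ends of an edge rarely are. The upper bound in Theorem~\ref{thm:UB} is the affine construction of~\cite{FG91}, with the degenerate edges shared out evenly as in~\cite{CT21}.

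Theorem~\ref{thm:k=2} is proved in three steps. First, a weighted count of the pairs that lie in several components shows that every color has $r-1$ components of nearly equal order, and possibly some small ones. Second, we rule out small components by examining the components through a vertex of one of them. Here we count pairs crossing a partition, as Luo~\cite{Luo21} does for complete multipartite graphs; covers by $r-1$ components of distinct colors also appear in the case $r=4$ in~\cite{CLT22}. Third, we extract the plane by passing to a weighting of small support, an idea from F\"uredi's work on fractional matchings~\cite{Fur81,Fur89}.

\paragraph{Plan of the paper.}
Sections~\ref{sec:LB} and~\ref{sec:UB} contain the proofs of Theorems~\ref{thm:LB} and~\ref{thm:UB}. Theorem~\ref{thm:k=2} and Corollary~\ref{cor:CLT} are proved in Section~\ref{sec:graphs}, which does not depend on Section~\ref{sec:LB}. Section~\ref{sec:end} lists what remains open.

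\section{Lower Bounds}\label{sec:LB}

Asymptotic statements in this section refer to a sequence of probability spaces along which a real parameter $\lambda$ tends to infinity. For random variables $A$ and $B$, we let $p(A\mid B)$ be the conditional probability of the observed value of $A$ given the observed value of $B$, which is itself a random variable. We write $\xi\sim\xi'$ if $\xi/\xi'\to1$ in probability. We need three standard facts about probability measures $P$ and $Q$.
\begin{enumerate}
\item[(F1)] If $\KL(P\|Q)=o(1)$, then $\TV(P,Q)=o(1)$. This follows from Pinsker's inequality.
\item[(F2)] If $\TV(P,Q)=o(1)$, then the values of $p(A\mid B)$ computed from $Q$ and from $P$ have ratio tending to $1$ in $P$-probability. To see this, apply the bound $\E_P|1-Q/P|\le2\TV(P,Q)$ to the laws of $(A,B)$ and of $B$.
\item[(F3)] For every event $\cE$ and every $L>0$, we have $\KL(P\|Q)\ge(1-e^{-L})Q(\cE)-LP(\cE)$. This follows from $\KL(P\|Q)\ge\E_Pf-\log\E_Qe^f$ with $f=-L\mathbf 1_{\cE}$.
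\end{enumerate}

The next lemma is the source of the second-order term. On a first reading, one may ignore $Z$ and $W$ and think of $C$ as the component containing a random edge $YY'$ of a colored graph.

\begin{lemma}\label{lem:collision}
Suppose that the random variables $Z,C,W,Y,Y'$ satisfy the following conditions:
\begin{enumerate}
\item[(a)] exchanging $Y$ and $Y'$ does not change the joint law of all five variables;
\item[(b)] $C$ is a function of $(Z,Y,Y')$;
\item[(c)] $I(Y;Y'\mid Z)=O(1/\lambda)$ and $I(Y;Y'\mid Z,C)=o(1)$;
\item[(d)] $p(C\mid Z,Y)\sim1/\lambda$.
\end{enumerate}
Then $I(Y;Y'\mid Z,C,W)\ge(1-o(1))/\lambda$.
\end{lemma}

\begin{proof}
Write $C=c_Z(Y,Y')$, giving $c_z(y,y')$ a dummy value when $(z,y,y')$ has probability zero. By~(a), each $c_z$ is symmetric. Let $\nu_{z,D}$ be the law of $Y$ given $(Z,C)=(z,D)$, chosen arbitrarily if this event is null. Besides the true law $P$, we use three other laws.
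\begin{itemize}
\item Under $P_0$, we sample $Z$, draw $Y,Y'$ independently from the law of $Y$ given $Z$, and set $C=c_Z(Y,Y')$.
\item Under $P_1$, we sample $(Z,C)$ and draw $Y,Y'$ independently from $\nu_{Z,C}$.
\item Under $Q$, we sample $(Z,C,W)$ and draw $Y,Y'$ independently from the law of $Y$ given $(Z,C,W)$.
\end{itemize}
By (c) and (F1), the laws of $(Z,C,Y,Y')$ under $P$, $P_0$ and $P_1$ are within distance $o(1)$ of each other. The quantity to be bounded is $\KL(P\|Q)$.

Let $d(z,y,D)=P_0(C=D\mid Z=z,Y=y)$, and call $(z,y,D)$ \emph{good} if $|\lambda d(z,y,D)-1|\le\eta$. By (d) and (F2), we can choose $\eta=o(1)$ so that $(Z,Y,C)$ is good with probability $1-o(1)$ under $P$, and hence also under $P_0$.

Extend each law by a variable $X$ which, given $Z$, is distributed as $Y$ and is independent of all other variables. This does not change $\KL(P\|Q)$. Set $D=c_Z(X,Y)$, and define the events
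\[
\cF=\{D\ne C\text{ and }(Z,X,D)\text{ is good}\},\qquad \cE=\cF\cap\{c_Z(X,Y')=D\}.
\]
By (F3) with $L$ arbitrarily large, it suffices to prove that $Q(\cE)\ge(1-o(1))/\lambda$ and $P(\cE)=o(1/\lambda)$.

We start with $Q(\cE)$. The triple $(Z,X,D)$ is distributed as $(Z,Y,C)$ under $P_0$, so it is good with probability $1-o(1)$. Also, $P(D=C)=\E_P\,d(Z,Y,C)=o(1)$. As $\cF$ does not involve $Y'$, we get $Q(\cF)=P(\cF)=1-o(1)$. Now condition on $(Z,C,W,X)$ under $Q$. Then $c_Z(X,Y)$ and $c_Z(X,Y')$ are independent and identically distributed, and at most $\lambda/(1-\eta)$ values of $D$ make $(Z,X,D)$ good. Two applications of the Cauchy--Schwarz inequality give
\[
Q(\cE)\ge\frac{1-\eta}\lambda\,\E_Q\big[Q(\cF\mid Z,C,W,X)^2\big]\ge\frac{1-\eta}\lambda\,Q(\cF)^2=\frac{1-o(1)}\lambda.
\]

Next we bound $P_0(\cE)$. Let $\mu_{z,x,D}$ be the law of $Y$ given $Z=z$ and $c_z(x,Y)=D$. For a law $\mu$, let $\pi_{z,D}(\mu)$ be the probability that two independent samples $y,y'$ from $\mu$ have $c_z(y,y')\ne D$. Under $P_0$, the variables $X,Y,Y'$ are independent given $Z$, so
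\[
P_0(\cE)=\sum_{(z,x,D)\text{ good}}P_0(Z=z,X=x)\,d(z,x,D)^2\,\pi_{z,D}(\mu_{z,x,D})
\le\frac{1+\eta}\lambda\,\E_{P_0}\pi_{Z,C}(\mu_{Z,Y,C}).
\]
Put $\delta=\TV(P_0,P_1)=o(1)$. We have $\E_{P_1}\pi_{Z,C}(\nu_{Z,C})=P_1(c_Z(Y,Y')\ne C)\le\delta$, and hence $\E_{P_0}\pi_{Z,C}(\nu_{Z,C})\le2\delta$. Moreover, $\mu_{Z,Y,C}$ and $\nu_{Z,C}$ are the laws of $Y'$ given $(Z,Y,C)$ under $P_0$ and $P_1$, respectively. The triangle inequality therefore gives $\E_{P_0}\TV(\mu_{Z,Y,C},\nu_{Z,C})\le2\delta$. Since $\pi_{z,D}(\mu)\le\pi_{z,D}(\nu)+2\TV(\mu,\nu)$, it follows that
\[
P_0(\cE)\le6\delta(1+\eta)/\lambda=o(1/\lambda).
\]

Finally, let $R$ be the density of the law of $(Z,Y,Y')$ under $P$ with respect to its law under $P_0$. Fix $K>e$. Since $x\log x-x+1\ge0$ for $x\ge0$,
\[
I(Y;Y'\mid Z)=\E_{P_0}[R\log R-R+1]\ge(\log K-1)P(R>K).
\]
Thus
\[
P(\cE)\le KP_0(\cE)+P(R>K)\le o(1/\lambda)+\frac{I(Y;Y'\mid Z)}{\log K-1}.
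\]
As $K$ is arbitrary, (c) gives $P(\cE)=o(1/\lambda)$.
\end{proof}

Now fix an $r$-coloring of $K_n^k$, and let $M$ be the maximum of $|E^{(s)}(C)|$ over its monochromatic $t$-tight components. Set $m=k-t$ and $\lambda=r^{1/m}$. Let $(X_1,\dots,X_k)$ be a uniformly random sequence of distinct vertices, and write $X_J=(X_j)_{j\in J}$. Let $\iota$ be the color of the edge $\{X_1,\dots,X_k\}$ and let $C$ be its component. Given any $t$ of the $X_j$, the variables $C$ and $\iota$ determine each other. Define the nonnegative numbers
\[
g_0=\log r-H(\iota\mid X_{[t]}),\qquad g_j=I(X_{j-1};X_j\mid C,X_{[j-2]})\quad(2\le j\le k),
\]
and the coefficients
\[
\alpha_j=\min(s,j-1)-\frac sm\max(j-t-1,0)\quad(2\le j\le k).
\]
Every $\alpha_j$ is positive. This is clear for $j\le t+1$. For $j>t+1$, we have $\alpha_j=s(k-j+1)/m$ if $s\le j-1$, and otherwise $\alpha_j\ge j-1-k(j-t-1)/m=t(k-j+1)/m$. Direct substitution shows that
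\begin{equation}\label{eq:gamma}
\gamma=\alpha_k\ \text{ if }t=1,\qquad\gamma=\alpha_t+\dots+\alpha_k\ \text{ if }t\ge2.
\end{equation}

\begin{lemma}\label{lem:entropy}
With an implied constant depending only on $k$,
\[
\log\frac{\lambda^sM}{\binom ns}\ge\frac smg_0+\sum_{j=2}^k\alpha_jg_j-O(1/n).
\]
\end{lemma}

\begin{proof}
Let $h_j=H(X_j\mid C,X_{[j-1]})$. The $X_j$ are exchangeable given $C$, so $h_{j-1}-h_j=g_j$. Given $C$, the tuple $X_{[s]}$ takes at most $s!M$ values. Hence
\[
\log(s!M)\ge h_1+\dots+h_s=sh_k+\sum_{j=2}^k\min(s,j-1)g_j.
\]
On the other hand, $C$ is determined by $X_{[k]}$, and $H(C\mid X_{[t]})=\log r-g_0$. Hence
\[
\log(n-t)_m-\log r+g_0=h_{t+1}+\dots+h_k=mh_k+\sum_{j=2}^k\max(j-t-1,0)g_j.
\]
Eliminating $h_k$ proves the lemma, since $\frac sm\log(n-t)_m=\log(n)_s+O(1/n)$.
\end{proof}

\begin{lemma}\label{lem:flat}
Suppose that $r,n\to\infty$ and that $g_0,g_2,\dots,g_k$ are all $o(1)$. Then $p(C\mid X_J)\sim\lambda^{|J|-k}$ for every $J\subseteq[k]$, and $p(\iota\mid X_J)\sim1/r$ whenever $|J|\le t$.
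\end{lemma}

\begin{proof}
The number $g_0$ is the relative entropy of the law of $(\iota,X_{[t]})$ with respect to the law in which $\iota$ is uniform on $[r]$ and independent of $X_{[t]}$. So the second assertion follows from (F1), (F2) and symmetry.

Write $p_J=p(C\mid X_J)$. For $a\notin J$, Bayes' rule gives $p_{J\cup\{a\}}/p_J=(n-|J|)\,p(X_a\mid C,X_J)$. For distinct $a,b\notin J$, we have $I(X_a;X_b\mid C,X_J)=g_{|J|+2}=o(1)$, so (F1) and (F2) give
\[
p(X_a\mid C,X_{J\cup\{b\}})\sim p(X_a\mid C,X_J).
\]
By induction on $|J|$, we get $p_{J\cup\{a\}}/p_J\sim\xi_a$, where $\xi_a=p_{\{a\}}/p_\emptyset$. Since $p_{[k]}=1$, it follows that $p_J\sim\prod_{a\notin J}\xi_a^{-1}$.

If $|J|=t$, then $p_J=p(\iota\mid X_J)\sim1/r$. Thus the product of any $m$ of the $\xi_a$ is $\sim r$. As $1\le m<k$, we may compare two such products that differ in one factor, which gives $\xi_a\sim\xi_b$ for all $a,b$. Therefore $\xi_a\sim\lambda$ for all $a$.
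\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
Suppose that there is a sequence of counterexamples with $r\to\infty$ and $n\ge r^2\ge\lambda^2$. By Lemma~\ref{lem:entropy},
\begin{equation}\label{eq:budget}
\frac smg_0+\sum_{j=2}^k\alpha_jg_j\le\frac{\gamma-\eps+o(1)}\lambda.
\end{equation}
All coefficients are positive, so $g_0,g_2,\dots,g_k$ are $O(1/\lambda)$ and Lemma~\ref{lem:flat} applies.

If $t=1$, apply Lemma~\ref{lem:collision} with $Z=X_{[k-2]}$, $(Y,Y')=(X_{k-1},X_k)$ and $W$ constant. Conditions (a) and (b) are clear. The two quantities in (c) are $O(1/n)$ and $g_k$, and (d) is given by Lemma~\ref{lem:flat}. Hence $g_k\ge(1-o(1))/\lambda$.

If $t\ge2$, fix $j$ with $t\le j\le k$ and take
\[
Z=(\iota,X_{[t-2]}),\qquad W=(X_{t-1},\dots,X_{j-2}),\qquad(Y,Y')=(X_{j-1},X_j),
\]
where $W$ is empty if $j=t$. Condition (a) is clear, and (b) holds because the color and $t$ vertices determine $C$. By symmetry, $I(Y;Y'\mid Z,C)=g_t$. Since $I(X_t;\iota\mid X_{[t-1]})\le g_0$, we also have
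\[
I(Y;Y'\mid Z)\le\log n-H(X_t\mid\iota,X_{[t-1]})\le\log\frac n{n-t+1}+g_0=O(1/\lambda),
\]
which proves (c). For $J=[t-2]\cup\{j-1\}$, Lemma~\ref{lem:flat} gives
\[
p(C\mid Z,Y)=\frac{p(C\mid X_J)}{p(\iota\mid X_J)}\sim\lambda^{t-1-k}r=\frac1\lambda,
\]
which is (d). Since $C$ determines $\iota$, Lemma~\ref{lem:collision} yields $g_j=I(Y;Y'\mid Z,C,W)\ge(1-o(1))/\lambda$.

In both cases, \eqref{eq:gamma} shows that the left side of~\eqref{eq:budget} is at least $(\gamma-o(1))/\lambda$, a contradiction.
\end{proof}

\section{Upper Bounds}\label{sec:UB}

\begin{lemma}\label{lem:affine}
Let $r=1+q+\dots+q^{k-1}$. Suppose that $q$ is a prime power, or that $k=2$ and there is an affine plane of order $q$. Then $\Lambda(r,k,1,s)\le q^{-s}$ for all $s\le k$, and $\Lambda(r,k,1,k)\le1/(qr)$.
\end{lemma}

\begin{proof}
Take an affine space of dimension $k$ and order $q$. Its hyperplanes form $r$ parallel classes of size $q$. Let $q^k$ divide $n$, and label the vertices by points, using all points equally often. Let each edge independently choose a uniformly random hyperplane containing its labels, and color the edge by the parallel class of that hyperplane.

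Intersecting edges of the same color choose the same hyperplane, so all edges of a monochromatic $1$-tight component do. Each component thus has at most $n/q$ vertices, which gives the first bound. All hyperplanes are chosen by the same expected number of edges. Over $\mathbb F_q$, this holds because the affine group is transitive on hyperplanes. In any affine plane, it holds because every line has $q$ points and every point is on $q+1$ lines. By Chebyshev's inequality, with high probability as $n\to\infty$, each hyperplane is chosen by $(\frac1{qr}+o(1))\binom nk$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UB}]
The lower bound is Theorem~\ref{thm:LB}. For the upper bound, note that $\lambda=r^{1/(k-1)}=q+\frac1{k-1}+O(1/q)$. Therefore
\[
q^{-s}=\lambda^{-s}\left(1+\frac s{(k-1)\lambda}+O(\lambda^{-2})\right),\qquad
\frac1{qr}=\lambda^{-k}\left(1+\frac1{(k-1)\lambda}+O(\lambda^{-2})\right),
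\]
and Lemma~\ref{lem:affine} finishes the proof.
\end{proof}

\section{\texorpdfstring{The case $k=2$}{The case k=2}}\label{sec:graphs}

Throughout this section, $q=r-1\ge4$, and we fix a coloring with colors $0,1,\dots,q$ that satisfies the hypothesis of Theorem~\ref{thm:k=2}. Let $\cP_j$ be the set of components of color $j$, where isolated vertices count as components. Components of different colors are regarded as distinct, and set operations on components refer to their vertex sets. For $A\subseteq V_n$, let $u(A)=q|A|/n$, and write $u_C=u(V(C))$. Thus $\sum_{C\in\cP_j}u_C=q$ for every $j$.

Set $\kappa=\sqrt{q/(q+1)}$ and $\omega=1/\kappa-1$. From $(1+\omega)^2=1+1/q$ and $q\ge4$, we obtain
\begin{equation}\label{eq:constants}
\omega+\frac{\omega^2}2=\frac1{2q},\qquad\frac8{17q}\le\omega\le\frac18,\qquad\frac\omega q\le\frac1{32},\qquad\kappa^2\ge\frac45.
\end{equation}

\subsection{The orders of the components}
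For $0<u\le q$, define
\[
\psi(u)=\begin{cases}\kappa^2u-(2-1/\kappa)u^2&\text{if }u\le\kappa,\\ \kappa^2(u-1)^2/u&\text{if }u\ge\kappa,\end{cases}
\qquad\chi(u)=\psi(u)-\frac\omega q\,u(u-1).
\]

\begin{lemma}\label{lem:master}
We have $\sum_C\chi(u_C)<\frac1{2q}$, where the sum is over the components of all colors.
\end{lemma}

\begin{proof}
Choose vertices $y,y'$ independently and uniformly. If $y\ne y'$, let $C_*$ be the component of the edge $yy'$. If $y=y'$, let $C_*$ be the component of a uniformly random edge at $y$. Then
\[
e_C:=\Pr(C_*=C)=\frac{2|C|}{n^2}\left(1+\frac1{n-1}\right)=\frac{|C|}{\binom n2}.
\]
Let $T$ be the set of components containing both $y$ and $y'$, and put
\[
m=|T|,\qquad B=\sum_{C\in T}\frac1{u_C},\qquad w_C=\frac1{\max(u_C,\kappa)}.
\]
Since $C_*\in T$, we have $1\le m\le q+1$ and $w_{C_*}\le\min(B,1+\omega)$. Expanding $(q+1-m)(B-w_{C_*})\ge0$ gives
\begin{equation}\label{eq:pointwise}
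qw_{C_*}\le qB-(m-1)B+(1+\omega)(m-1).
\end{equation}
Let $S=\E m=q^{-2}\sum_Cu_C^2$, and note that $\E B=(q+1)/q$. For a component $D$ and each of the $q$ colors $j$ other than its own, the Cauchy--Schwarz inequality gives $\sum_{C\in\cP_j}u(C\cap D)^2/u_C\ge u_D^2/q$. Hence
\[
\E[(m-1)B]=\frac1{q^2}\sum_D\sum_{C\ne D}\frac{u(C\cap D)^2}{u_C}\ge S.
\]
Taking expectations in~\eqref{eq:pointwise}, we find that
\begin{equation}\label{eq:weighted}
q\sum_Ce_Cw_C\le q+\omega(S-1).
\end{equation}

Put $\eps=1/(20q^4)$. We have $q^2e_C\le u_C^2$ because $C_*\in T$, and $q^2e_C\le(1+\eps)\kappa^2$ by hypothesis. As $0<w_C<2$,
\[
\psi(u_C)=\kappa^2u_C-(2-w_C)\min(u_C,\kappa)^2\le\kappa^2u_C-(1-\eps)(2-w_C)q^2e_C.
\]
Sum this over $C$, using $\sum_C\kappa^2u_C=q^2$, $\sum_Ce_C=1$ and~\eqref{eq:weighted}. This gives
\[
\sum_C\psi(u_C)\le q\omega(S-1)+2\eps q^2.
\]
Since $q(S-1)=1+\frac1q\sum_Cu_C(u_C-1)$, we conclude from~\eqref{eq:constants} that
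\[
\sum_C\chi(u_C)\le\omega+\frac1{10q^2}<\omega+\frac{\omega^2}2=\frac1{2q}.\qedhere
\]
\end{proof}

Call a component \emph{large} if $u_C>1/2$, and \emph{small} otherwise. Let
\[
\sigma_j=\sum_{C\in\cP_j\text{ large}}(u_C-1)^2,\qquad\rho_j=\sum_{C\in\cP_j\text{ small}}u_C,\qquad\sigma=\sum_{j=0}^q\sigma_j,\qquad\rho=\sum_{j=0}^q\rho_j.
\]

\begin{lemma}\label{lem:sizes}
Every color has exactly $q$ large components, and $\sigma+\rho<1/q$.
\end{lemma}

\begin{proof}
We first record some numerical estimates, all based on~\eqref{eq:constants}. Since $2-1/\kappa\le\kappa$, for $u\le1/2$ we have $\chi(u)\ge\psi(u)\ge\kappa u(\kappa-u)\ge u(0.8-0.9u)$. In particular,
\begin{equation}\label{eq:small}
\chi(u)\ge\frac u3\quad\text{and}\quad\chi(u)\ge\min\left(\frac u2,\frac18\right)\qquad\text{for }0<u\le\frac12.
\end{equation}
Let $f(u)=\psi(u)-\frac\omega q(u-1)^2$, so that $\chi(u)=f(u)-\frac\omega q(u-1)$. We claim that
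\begin{equation}\label{eq:large}
f(u)\ge\frac{2(u-1)^2}{3\max(u,1)}\quad\text{and}\quad f(u)\ge\min\left(\frac{(u-1)^2}2,\frac18\right)\qquad\text{for }\frac12<u\le q.
\end{equation}
Indeed, $\psi(u)-0.7(u-1)^2$ is concave on $[\frac12,\kappa]$ and nonnegative at both ends, and it is clearly nonnegative on $[\kappa,1]$. As $0.7-\frac1{32}>\frac23$, both bounds hold for $u\le1$. For $u\ge1$, we have $f(u)=(\kappa^2/u-\omega/q)(u-1)^2$. The first bound then follows from $u\le q$ and $\frac45-\frac18>\frac23$. The second holds on $[1,\frac32]$ because $\frac8{15}-\frac1{32}>\frac12$. It holds on $[\frac32,q]$ because $f'(u)=\kappa^2(1-u^{-2})-2\omega(u-1)/q\ge\frac49-\frac14>0$ there.

Let $\Psi_j=\sum_{C\in\cP_j}\chi(u_C)$, and consider a color $j$ with $\Psi_j<\frac1{2q}$. If it has $N$ large components, then
\begin{equation}\label{eq:sum}
\sum_{C\in\cP_j\text{ large}}(u_C-1)=q-N-\rho_j.
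\end{equation}
Suppose that $N<q$. Let $a$ be the sum of $u_C-1$ over those $C\in\cP_j$ with $u_C>1$. Then $a\ge1-\rho_j$ by~\eqref{eq:sum}, and the sum of $(u_C-1)^2/u_C$ over the same components is at least $a^2/q$ by Cauchy--Schwarz. So~\eqref{eq:small} and~\eqref{eq:large} give
\[
q\Psi_j\ge\frac23a^2-\frac18a+\frac43\max(1-a,0)\ge\frac{13}{24},
\]
the minimum being attained at $a=1$. This contradicts $\Psi_j<\frac1{2q}$.

Thus $N\ge q$. Then the sum in~\eqref{eq:sum} is at most zero, and
\begin{equation}\label{eq:terms}
\Psi_j\ge\sum_{C\in\cP_j\text{ large}}f(u_C)+\sum_{C\in\cP_j\text{ small}}\chi(u_C),
\end{equation}
where every term is nonnegative. If $N>q$, then the sum of $1-u_C$ over the large $C\in\cP_j$ with $u_C<1$ is at least $N-q$. By~\eqref{eq:large} and Cauchy--Schwarz,
\[
\Psi_j\ge\frac{2(N-q)^2}{3N}\ge\frac2{3(q+1)}>\frac1{2q},
\]
again a contradiction. Hence $N=q$. Every term in~\eqref{eq:terms} is less than $\frac1{2q}\le\frac18$, so the second bounds in~\eqref{eq:small} and~\eqref{eq:large} give $\Psi_j\ge(\sigma_j+\rho_j)/2$.

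In particular, no $\Psi_j$ is negative. Lemma~\ref{lem:master} now shows that $\Psi_j<\frac1{2q}$ for every $j$, so the conclusions above hold for every color. Summing over $j$ gives $(\sigma+\rho)/2<\frac1{2q}$.
\end{proof}

\subsection{Excluding small components}

\begin{lemma}\label{lem:nosmall}
There are no small components.
\end{lemma}

\begin{proof}
Suppose that $C_0$ is small, say of color $0$. Pick $x\in C_0$, and for $j\in[q]$ let $C_j$ be the component of color $j$ containing $x$. The components $C_0,\dots,C_q$ cover $V_n$, so we can partition $V_n\setminus C_0$ into possibly empty sets $U_1,\dots,U_q$ with $U_j\subseteq C_j$. If two vertices do not lie together in any $C_j$, then they lie together in a component avoiding $x$, and they do not lie in the same $U_i$. Counting ordered pairs, we obtain
\begin{equation}\label{eq:cover}
q^2\le\sum_{j=0}^qF_j,\qquad\text{where }F_j=u_{C_j}^2+\sum_{C\in\cP_j\setminus\{C_j\}}\Big(u_C^2-\sum_{i=1}^qu(C\cap U_i)^2\Big).
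\end{equation}
By Lemma~\ref{lem:sizes}, we have $\sigma+\rho<1/4$, and $u_C\le1+\sqrt{\sigma_j}\le3/2$ for all $C\in\cP_j$. In color $j$, the sum of $u_C^2$ over the large components is $q+\sigma_j-2\rho_j$, and the sum over the small ones is at most $\rho_j^2\le\rho_j/4$.

A component $C\in\cP_0\setminus\{C_0\}$ is split among the $q$ sets $U_i$, so its term in $F_0$ is at most $\frac{q-1}qu_C^2$. Since $C_0$ is small,
\[
F_0\le\frac{q-1}q(q+\sigma_0-2\rho_0)+\frac{\rho_0}4\le q-1+\sigma_0-\frac54\rho_0.
\]
For $j\ge1$, a component $C\in\cP_j\setminus\{C_j\}$ misses $U_j$. So $C\setminus C_0$ is split among only $q-1$ of the sets $U_i$, and the term of $C$ in $F_j$ is at most
\[
u_C^2-\frac{(u_C-u(C\cap C_0))^2}{q-1}\le\frac{q-2}{q-1}u_C^2+\frac{3u(C\cap C_0)}{q-1}.
\]
Therefore
\[
F_j\le\frac{q-2}{q-1}(q+\sigma_j)+\frac{(1+\sqrt{\sigma_j})^2}{q-1}+\frac{3\rho_0}{q-1}
=q-1+\sigma_j+\frac{2\sqrt{\sigma_j}+3\rho_0}{q-1}.
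\]
We substitute these bounds into~\eqref{eq:cover}. Using $\sum_{j=1}^q\sqrt{\sigma_j}\le\sqrt{q\sigma}$, $\frac{2\sqrt q}{q-1}\le\frac43$, $\frac{3q}{q-1}\le4$ and $\rho_0\le\frac14-\sigma$, we get
\[
1\le\sigma+\frac43\sqrt\sigma+\frac{11}4\rho_0\le\frac{11}{16}+\frac43\sqrt\sigma-\frac74\sigma\le\frac{11}{16}+\frac{16}{63}<1,
\]
a contradiction.
\end{proof}

\subsection{Finding the affine plane}

\begin{proof}[Proof of Theorem~\ref{thm:k=2}]
By Lemmas~\ref{lem:sizes} and~\ref{lem:nosmall}, every color has exactly $q$ components, and $\sum_Cu_C^2=q^2+q+\sigma$ with $q\sigma<1$. For vertices $y,y'$, let $m(y,y')\ge1$ be the number of components containing both.

Associate with each vertex the indicator vector of the set of components containing it. These vectors lie in the subspace of $\mathbb R^{q(q+1)}$ on which the coordinate sum is the same for all colors, and this subspace has dimension $q^2$. The vector $(qu_C)_C$ is a nonnegative combination of them. By Carath\'eodory's theorem for cones, there are a set $\Pi\subseteq V_n$ with $|\Pi|\le q^2$ and positive weights $(p_y)_{y\in\Pi}$ such that $\sum_{y\in\Pi\cap C}p_y=qu_C$ for every $C$. Then $\sum_yp_y=q^2$, and
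\[
\sum_{y,y'\in\Pi}p_yp_{y'}(m(y,y')-1)=q^2\sum_Cu_C^2-q^4=q^3+q^2\sigma.
\]
Since $m(y,y)=q+1$, dividing by $q$ and rearranging gives
\begin{equation}\label{eq:plane}
(q^2-|\Pi|)+\sum_{y\in\Pi}(p_y-1)^2+\frac1q\sum_{y\ne y'}p_yp_{y'}(m(y,y')-1)=q\sigma<1,
\end{equation}
where the last sum is over ordered pairs in $\Pi$. All terms on the left are nonnegative, so $|\Pi|=q^2$.

Suppose that some component contains $q+1$ vertices of $\Pi$. In each of the other $q$ colors, two of these vertices share a component. So the sum of $m(y,y')-1$ over ordered pairs of distinct such vertices is at least $2q$. If $a$ and $b$ are the two smallest of their weights, then the left side of~\eqref{eq:plane} is at least
\[
(a-1)^2+(b-1)^2+2ab=(a+b-1)^2+1\ge1,
\]
which is impossible. Hence every component contains at most $q$ vertices of $\Pi$, and therefore exactly $q$. For $y\in\Pi$, the sum of $m(y,y')$ over $y'\in\Pi\setminus\{y\}$ is then $(q+1)(q-1)=|\Pi|-1$, so every summand equals $1$. Thus the sets $C\cap\Pi$ are the lines of an affine plane of order $q$, whose parallel classes are the colors.

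Finally, let $x\in V_n$. The components containing $x$ give $q+1$ pairwise nonparallel lines. Hence
\[
\sum_{y\in\Pi}(m(x,y)-1)=q\qquad\text{and}\qquad\sum_{y\in\Pi}m(x,y)(m(x,y)-1)=(q+1)q.
\]
As $1\le m(x,y)\le q+1$, these identities force $m(x,y)=q+1$ for exactly one $y\in\Pi$. This $y$ lies in the same components as $x$, and the map $x\mapsto y$ exhibits the coloring as a blow-up of the plane.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CLT}]
For $r=3$ and $r=4$, the inequality is proved in~\cite{Luo21} and~\cite{CLT22}, and affine planes of orders $2$ and $3$ exist. Let $r\ge5$. By Theorem~\ref{thm:k=2}, either some component has more than $\big(\frac1{r(r-1)}+\frac1{20r(r-1)^5}\big)\binom n2$ edges, or the coloring is a blow-up of an affine plane of order $r-1$. In the second case there are exactly $r(r-1)$ components, so one of them has at least $\frac1{r(r-1)}\binom n2$ edges. The matching upper bound on $\Lambda$ is Lemma~\ref{lem:affine}.
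\end{proof}

\section{Concluding remarks}\label{sec:end}
For $k\ge3$, our results are asymptotic in $r$. Theorem~\ref{thm:UB} shows that the affine coloring is optimal up to a factor of $1+o(1/q)$, and Corollary~\ref{cor:CLT} shows that it is optimal when $k=2$.

\begin{problem}
Let $k\ge3$, let $q$ be a large prime power, and let $r=1+q+\dots+q^{k-1}$. Is $\Lambda(r,k,1,k)=1/(qr)$?
\end{problem}

For $t\ge2$, we do not know whether the constant $\gamma$ is best possible, or even whether the second-order term in Theorem~\ref{thm:LB} has the right order of magnitude. In the smallest case, the theorem gives $\Lambda(r,3,2,1)\ge1/(r-2+o(1))$.

\begin{problem}
For fixed $k$, $s$ and $t\ge2$, is $\Lambda(r,k,t,s)=\big(1+O(r^{-1/(k-t)})\big)r^{-s/(k-t)}$ for infinitely many $r$?
\end{problem}

\end{document}
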